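\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lsa}{\lessapprox}

\begin{document}

\title[Kloosterman sums beyond the Luo--Sarnak bound]{Sums of Kloosterman sums beyond the Luo--Sarnak bound and the prime geodesic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving for the sums of Kloosterman sums that govern the prime geodesic theorem, in a range where Weil's bound and the Kuznetsov formula give the same estimate. Combined with the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, this lowers the exponent in the error term for the modular group from $29/42$ to $277/402$.
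\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result concerns the double sum
\begin{equation}\label{Adef}
\A(N,H)=\frac{1}{N^2H}\sum_{\ell,c}V\Big(\frac{\ell}{N},\frac{c}{NH}\Big)S(\ell^2,1;c)\,e\Big(\frac{\ell D}{c}\Big).
\end{equation}
Here $S(m,n;c)$ is the Kloosterman sum, $D$ is a large real number, and $V$ is smooth with compact support in $(0,\infty)^2$.

\begin{thm}\label{main}
Let $D^{17/36}\le H\le D^{1/2}$ and $T=D/H$. Then, uniformly for $1\le N\le D^2$,
\begin{equation}\label{mainbound}
\A(N,H)\ll D^{\epsilon}H^{1/4}T^{1/2}\Big(\frac HT\Big)^{3/44}.
\end{equation}
\end{thm}

\begin{rem*}
Implied constants may depend on $\epsilon$, on the support of $V$ and on bounds for its derivatives.
\end{rem*}

\begin{rem*}
Up to a factor $D^\epsilon$, Weil's bound gives $(NH)^{1/2}$ and the Kuznetsov formula gives $1+TN^{-1/2}$; see Lemma \ref{classical}. At $N=TH^{-1/2}$ both are of size
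\begin{equation}\label{LSbound}
H^{1/4}T^{1/2}.
\end{equation}
Thus \eqref{mainbound} saves a power of $T/H$.
\end{rem*}

The interest of \eqref{Adef} comes from closed geodesics. For $\Gamma=PSL_2(\Z)$ put
\[
\Psi_\Gamma(X)=\sum_{NP\le X}\log NP_0 ,
\]
where $\{P\}$ runs over the hyperbolic classes and $\{P_0\}$ is the underlying primitive class. One expects that $\Psi_\Gamma(X)-X\ll X^{1/2+\epsilon}$, whereas the Selberg trace formula gives the exponent $3/4$. If $D=X^{1/2}$, the spectral parameters $t_j\asymp T$ contribute to the error term essentially $D$ times a combination of the sums \eqref{Adef}.

Iwaniec \cite{Iw} brought Kloosterman sums into the problem and reached $35/48$. Luo and Sarnak \cite{LS} proved
\begin{equation}\label{LSspec}
\sum_{0<t_j\le T}X^{it_j}\ll X^{1/8}T^{5/4+\epsilon},
\end{equation}
which is the spectral form of \eqref{LSbound}, and deduced the exponent $7/10$. Cai \cite{Cai} obtained $71/102$. Soundararajan and Young \cite{SY} obtained $25/36$ by combining \eqref{LSspec} with Bykovskii's approach to short intervals \cite{By} and the subconvexity bound of Conrey and Iwaniec \cite{CI}. Balkanova and Frolenkov \cite{BF}, whose paper is our starting point, recovered $25/36$ from an estimate for sums of Kloosterman sums.

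More recently, Acosta Reche \cite{AR} reached $0.6935\ldots$ by a zero density estimate, and Kaneko \cite{Ka} reached $9/13=0.6923\ldots$ by the quadratic large sieve. Both authors observed that a zero-free half-plane $\Re s>\sigma_0$ for quadratic Dirichlet $L$-functions gives
\begin{equation}\label{old}
\Psi_\Gamma(X)=X+O\big(X^{\frac12+\frac{1}{7-2\sigma_0}+\epsilon}\big).
\end{equation}
The main theorem of the preprint \cite{OAI} states that no Dirichlet $L$-function vanishes for $\Re s>7/8$; see also \cite{Liu}. With it, the exponent in \eqref{old} is $29/42=0.6904\ldots$.

The papers \cite{SY,AR,Ka} improve the count in short intervals and use \eqref{LSspec} as it stands. Theorem \ref{main} improves the latter ingredient.

\begin{thm}\label{pgt}
Let $5/6\le\sigma_0\le7/8$, and suppose that no quadratic Dirichlet $L$-function vanishes for $\Re s>\sigma_0$. Then
\[
\Psi_\Gamma(X)=X+O\big(X^{\frac12+\frac{19}{118-20\sigma_0}+\epsilon}\big).
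\]
In particular, the value $\sigma_0=7/8$ of \cite{OAI} gives
\begin{equation}\label{new}
\Psi_\Gamma(X)=X+O\big(X^{277/402+\epsilon}\big),\qquad \tfrac{277}{402}=0.68905\ldots.
\end{equation}
\end{thm}

The result of \cite{OAI} is used only to supply $\sigma_0$; Theorem \ref{main} does not depend on it. We fall short of the exponent $2/3$, which follows from the generalized Lindel\"of hypothesis. Our method gives nothing for $H\ge T$, so it cannot pass $11/16$.

The proof starts by placing \eqref{Adef} in the family obtained on replacing $S(\ell^2,1;c)$ by $S(\ell^2,n;c)$. We transform the second moment over $n$ by Poisson summation and reciprocity. Similar transformations occur in the work on large sieve inequalities of Deshouillers and Iwaniec \cite{DI}, Luo \cite{Luo}, and Iwaniec and Li \cite{IL}. The outcome is a bilinear form over pairs of Farey fractions, for which an $L^2$ estimate only recovers \eqref{LSbound}.

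When $T>H$, however, the fractions are sparse at the scale on which the kernel oscillates. We exploit this by two localized applications of Cauchy's inequality. They leave the mean square of a sum attached to a single fraction $a/q$ and its neighbours. The positions of the neighbours depend only on the coarse size of $\bar a/q$, while the coefficients $e(\ell^2\bar a/q)$ depend on its fine structure. We can therefore average over $a$ with the neighbours held fixed. This ends in a spacing problem of the type introduced by Bombieri and Iwaniec \cite{BI}, which we treat with the theorem of Robert and Sargos \cite{RS}.

\section{Notation and preliminary results}

We write $e(x)=\exp(2\pi ix)$, and $F\lsa G$ for $F\ll D^\epsilon G$. The value of $\epsilon$ may change from line to line. A quantity is \emph{negligible} if it is $O(D^{-A})$ for every $A$; such terms are omitted. All parameters lie between fixed powers of $D$.

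A \emph{weight} is a smooth function with bounded derivatives, supported in a fixed compact subset of $(0,\infty)^d$. By Fourier series, a weight is a rapidly convergent combination of products of weights in one variable. We call this separating the variables. We fix an even Schwartz function $\Phi\ge0$ such that $\Phi\ge1$ on $[-1,1]$ and $\hat\Phi$ is supported in $[-1,1]$.

Let $\LL_n(s)=\sum_q\lambda_q(n)q^{-s}$ be Zagier's $L$-series, normalized as in \cite{SY,BF}. For $n>2$, the function $\LL_{n^2-4}(s)$ is a quadratic Dirichlet $L$-function times a finite factor which is $O(n^\epsilon)$ for $\Re s\ge1/2$. Put $\mathcal N(n)=\big((n+\sqrt{n^2-4})/2\big)^2$. From \cite[Proposition 2.2, Lemma 2.3 and its proof]{SY} we take the formulas
\begin{gather}
\Psi_\Gamma(X)=2\sum_{n>2,\ \mathcal N(n)\le X}\sqrt{n^2-4}\,\LL_{n^2-4}(1),\label{KB}\\
\lambda_q(n^2-4)=\sum_{m^2c=q}\frac1c\sum_{\ell\bmod c}S(\ell^2,1;c)e\Big(\frac{\ell n}c\Big),\label{lam}\\
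\sum_{2<n\le z}\lambda_q(n^2-4)=z\sum_{m^2c=q}\frac{\mu(c)}c+O(q^{1/2+\epsilon}).\label{lammean}
\end{gather}
For $1/2\le\sigma<1$ and $Y\ge1$, Mellin inversion gives
\begin{equation}\label{afe}
\LL_{n^2-4}(1)=\sum_q\frac{\lambda_q(n^2-4)}{q}e^{-q/Y}-\int_{(\sigma)}\LL_{n^2-4}(s)Y^{s-1}\Gamma(s-1)\frac{ds}{2\pi i},
\end{equation}
and also
\begin{equation}\label{one}
\sum_{m,c}\frac{\mu(c)}{m^2c^2}e^{-m^2c/Y}=1+O(Y^{-1/2}).
\end{equation}

We shall use three standard $L^2$ estimates. The first is the large sieve: for a $\Delta$-separated set of real numbers $\sigma$ and any interval $I$,
\begin{equation}\label{ls}
\int_I\Big|\sum_\sigma a_\sigma e(\sigma\eta)\Big|^2d\eta\ll\big(|I|+\Delta^{-1}\big)\sum_\sigma|a_\sigma|^2 .
\end{equation}
The second is H\"ormander's theorem \cite{Ho}. Let $a$ be a smooth cutoff on $\R^d\times\R^d$. Suppose that on its support the real phase $\phi$ has bounded derivatives and $|\det\partial_x\partial_y\phi|\gg1$. Then
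\begin{equation}\label{hor}
\Big\|\int a(x,y)e(\lambda\phi(x,y))f(y)\,dy\Big\|_2\ll\lambda^{-d/2}\|f\|_2 .
\end{equation}
For the third, fix a real even $\varpi\in C_c^\infty(\R)$ of integral $1$, and put $\omega=\varpi*\varpi$. If $\nu$ is a complex measure on a fixed compact interval and $0<\rho\ll1$, then
\begin{equation}\label{loc}
\Big|\int d\nu\Big|^2\ll\frac1\rho\iint\omega\Big(\frac{x-x'}\rho\Big)d\nu(x)\overline{d\nu(x')}.
\end{equation}
This follows on inserting $1=\rho^{-1}\int\varpi((x-x_0)/\rho)\,dx_0$ and applying Cauchy's inequality in $x_0$.

We say that a smooth function $F$ \emph{has frequencies} $(P_1,\dots,P_d)$ if $\partial^\alpha F\ll_\alpha D^{C}\prod_i(D^\epsilon P_i)^{\alpha_i}$ for all $\alpha$, with $C$ independent of $\alpha$.

\begin{lem}\label{sample}
Let $F$ have frequencies $(P_1,\dots,P_d)$. Then $|F(x)|^2$ is $\lsa$ the mean of $|F|^2$ over the box with centre $x$ and sides $1/P_i$. If a set $\mathcal X$ has $O(1)$ points in every box with sides $\delta_i$, then
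\[
\sum_{x\in\mathcal X}|F(x)|^2\lsa\prod_i(P_i+\delta_i^{-1})\int|F|^2,
\]
the integral being over the union of the boxes with sides $\delta_i$ centred on $\mathcal X$.
\end{lem}

\begin{proof}
On the box with sides $D^{-2\epsilon}/P_i$, Taylor's formula shows that $F$ differs negligibly from a polynomial of bounded degree. On such polynomials the supremum and the quadratic mean are equivalent norms. For the second claim replace $P_i$ by $P_i+\delta_i^{-1}$ and sum.
\end{proof}

\begin{lem}\label{count}
Let $N^{-2}\le\eta\le\zeta$, and write $\xi_i=(\ell_i/N)^{1/2}$. The number of quadruples of integers $\ell_i\asymp N$ with
\[
|\xi_1-\xi_2|\le\zeta,\qquad|\xi_3-\xi_4|\le\zeta,\qquad|\xi_1-\xi_2-\xi_3+\xi_4|\le\eta
\]
is $O\big(N^\epsilon(N^2+\zeta\eta N^4)\big)$.
\end{lem}

\begin{proof}
Let $G(s)=\sum_\ell W(\ell/N)e(s(\ell/N)^{1/2})$, where the weight $W\ge0$ majorizes the range of $\ell$. Take an even $k\in C_c^\infty(\R)$ with $k\ge0$, $\hat k\ge0$ and $\hat k\ge1$ on $[-1,1]$. Put $k_\zeta(s)=\zeta k(\zeta s)$. The number in question is
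\[
\ll\eta\int_{|s|\ll1/\eta}\big(k_\zeta*|G|^2\big)^2(s)\,ds .
\]
For $|s|\le c_0N$, with $c_0$ a small constant, Poisson summation gives $G(s)\ll N(1+|s|)^{-1}$. On this part of $G$ we use $\|k_\zeta*f\|_2\le\|k_\zeta\|_2\|f\|_1$, and on the rest we use $\|k_\zeta*f\|_2\ll\|f\|_2$. We obtain the bound
\[
\eta\zeta N^4+\eta\int_{c_0N\le|s|\ll1/\eta}|G(s)|^4ds .
\]
For $s\asymp s_0\gg N$, Poisson summation and stationary phase express $G(s)$ as $Ns_0^{-1/2}$ times a smoothly weighted sum of $e(s^2/(4mN))$ over $m\asymp M=s_0/N$. In the smoothed fourth moment only the quadruples with
\[
|m_1^{-1}+m_2^{-1}-m_3^{-1}-m_4^{-1}|\le N^\epsilon(s_0M)^{-1}
\]
matter. By \cite[Theorem 2]{RS} there are $O(N^\epsilon(M^2+M^4/s_0))$ of them. So the range $|s|\asymp s_0$ contributes $O(N^\epsilon(s_0N^2+s_0^2))$ to the integral. Since $s_0\ll1/\eta\le N^2$, the lemma follows.
\end{proof}

Fractions are always reduced and have positive denominators.

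\begin{lem}\label{frac}
Let $\mu\ge1$ be an integer. Consider triples $(r,a/c,a'/c')$ with $r\ge1$ and $ac'-a'c=\mu$, up to translation of both fractions by the same integer. They correspond bijectively to triples $(z,C,C')$, where $z$ is an invertible class modulo $\mu$ and $C,C'$ are positive integers with $C'\equiv zC\pmod\mu$. Moreover $(C,C')=(rc,rc')$ and
\begin{equation}\label{recip}
\frac{\bar a}{c}\equiv\frac{c'/c-z}{\mu},\qquad\frac{\overline{a'}}{c'}\equiv\frac{\bar z-c/c'}{\mu}\pmod1 .
\end{equation}
\end{lem}

\begin{proof}
There is exactly one way to complete the columns $(a,c)^t$ and $(a',c')^t$ to matrices $\gamma,\gamma'\in SL_2(\Z)$ such that
\[
\gamma^{-1}\gamma'=\begin{pmatrix}z&*\\ \mu&\bar z\end{pmatrix},\qquad0\le z,\bar z<\mu .
\]
Up to translation, the pair is determined by $z$ and the lower row $(c,d)$ of $\gamma$. We have $c'=cz+d\mu$ and $c=c'\bar z-d'\mu$, which gives \eqref{recip}. Finally, $(rc,rd)$ is an arbitrary integer vector subject to $c,c'>0$.
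\end{proof}

\section{Sums of Kloosterman sums}

Throughout this section $T=D/H$ and $Q=NH$. We begin with the two classical bounds.

\begin{lem}\label{classical}
We have $\A(N,H)\lsa Q^{1/2}$. If $D^{1/4}\le H\le D^{3/4}$, then also $\A(N,H)\lsa1+TN^{-1/2}$.
\end{lem}

\begin{proof}
The first estimate follows from Weil's bound. For the second, we separate the variables $\ell/N$ and $\ell H/c$. It then suffices to consider
\[
\frac1N\sum_\ell V_1\Big(\frac\ell N\Big)\sum_c\frac{S(\ell^2,1;c)}{c}\varphi\Big(\frac{4\pi\ell}c\Big),\qquad\varphi(y)=V_2(Hy)e\Big(\frac{Dy}{4\pi}\Big).
\]
Apply the Kuznetsov formula \cite[Theorem 16.5]{IK} to the sum over $c$. Since $y\asymp1/H$, the Bessel functions may be replaced by finitely many terms of their power series. The Mellin transform of $\varphi$ at $\pm2it$ is $O(T^{-1/2})$, and it is $O((T+|t|)^{-A})$ unless $|t|\asymp T$. Hence the holomorphic forms contribute negligibly. By Stirling's formula the remaining Bessel transform is $O(T^{-1})$, and it is essentially supported on $|t|\asymp T$.

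The continuous spectrum is thus $\lsa1$. For a Hecke--Maass form $u_j$ we have $\sum_\ell\lambda_j(\ell^2)\ell^{-s}=L(s,\mathrm{sym}^2u_j)/\zeta(2s)$, and the harmonic weights are $O(t_j^\epsilon)$ by \cite{HL}. We apply Mellin inversion in $\ell$ and move to $\Re s=1/2$. On this line the mean Lindel\"of bound of Luo and Sarnak \cite[Section 3]{LS} reads
\[
\sum_{t_j\le T}|L(s,\mathrm{sym}^2u_j)|^2\ll|s|^{O(1)}T^{2+\epsilon}.
\]
So the cusp forms contribute $\lsa TN^{-1/2}$.
\end{proof}

From now on we work in the range of Theorem \ref{main}. Put
\[
Z=(T/H)^{3/11},\qquad Q_0=TH^{1/2}Z^{-1/2}.
\]
The claim \eqref{mainbound} is $\A\lsa Q_0^{1/2}$. By Lemma \ref{classical} it holds if $Q\le Q_0$ or $Q\ge ZQ_0$. We therefore assume that
\[
Q=\kappa Q_0,\qquad1\le\kappa\le Z .
\]
Since $Z\le D^{1/66}$, we have
\begin{equation}\label{par1}
H\ge Z^{31},\qquad N=\kappa Z^{19/6}H^{1/2}\le H^{2/3},\qquad B:=\frac{N^2}{T}=\kappa^2Z^{8/3}.
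\end{equation}

For $U\ge1$ and an integer $r\ge1$ define
\begin{equation}\label{par2}
\lambda=\frac{N^2}U,\qquad K^2=\frac{UT^2}{Q^2},\qquad R=\frac{UT}{rQ},\qquad p=\frac{R^2}U=\frac{K^2}{r^2}.
\end{equation}
For a fraction $w=a/q$ let $\theta_w=pw$, and let $t_w\in[0,1)$ be congruent to $\bar a/q$. The points $\theta_w$ with $q\asymp R$ are separated by $\gg1/U$. Given $w=a/q$, $w'=a'/q'$ and $\ell,\ell'\ge1$, we write
\[
x=x_\ell=\Big(\frac{\ell R}{Nq}\Big)^{1/2},\qquad y=y_{\ell'}=\Big(\frac{\ell'R}{Nq'}\Big)^{1/2},\qquad v=\theta_w-\theta_{w'} .
\]
The sums that we have to estimate are
\begin{equation}\label{Xi}
\Xi(U,r)=\sum_{w\bmod1}\sum_{w'}\sum_{\ell,\ell'}W\Big(\frac qR,\frac{q'}R,x,y,v\Big)e\big(\ell^2t_w-\ell'^2t_{w'}+\phi(x,y,v)\big).
\end{equation}
Here $W$ is a weight and
\begin{equation}\label{phi}
\begin{gathered}
\phi(x,y,v)=\frac{2T(x-y)}{\sqrt v}+\frac\lambda v\psi(x,y)+\frac{\lambda^2}T\psi_1(x,y,v),\\
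\psi(x,y)=x^3y+xy^3-x^4-y^4,
\end{gathered}
\end{equation}
where $\psi_1$ is a real function with bounded derivatives.

\begin{lem}\label{reduce}
After separation of the variables in $V$, we have
\[
|\A(N,H)|^2\lsa Q_0\Big(1+\sum_U\sum_{r\ge1}\frac{|\Xi(U,r)|}{UTN}\Big)
\]
for suitable $W$ and $\psi_1$. Here $U$ runs over the powers of $2$ with $D^{1/100}B\ll U\ll\kappa H$.
\end{lem}

\begin{proof}
Let $V=V_1\otimes V_2$ and $M=NQ_0$. Put
\begin{gather*}
\Theta(\alpha,\beta)=\sum_\ell V_1(\ell/N)e(\ell^2\alpha+\ell\beta),\\
\Sigma_r(n)=\sum_{a/c\bmod1}V_2\Big(\frac{rc}Q\Big)\Theta\Big(\frac{\bar a}c,\frac D{rc}\Big)e\Big(\frac{na}c\Big),\\
\mathcal V=\frac1M\sum_{r\ge1}r^2\sum_{n\in\Z}\Phi\Big(\frac{r^2n}M\Big)|\Sigma_r(n)|^2 .
\end{gather*}
The terms $r>1$ are included in order to remove a coprimality condition. Since $\A=\Sigma_1(1)/(NQ)$, we have $|\A|^2\le Q_0\mathcal V/(NQ^2)$.

Open the square and apply Poisson summation in $n$. This gives a sum over triples $(r,a/c,a'/c')$, weighted by $\hat\Phi(M\mu/(r^2cc'))$ with $\mu=ac'-a'c$. In particular $\mu\ll Q^2/M=\kappa H$. The terms $\mu=0$ contribute
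\[
\ll\sum_{c\asymp Q}\sum_{d\bmod c}\Big|\Theta\Big(\frac dc,\frac Dc\Big)\Big|^2\ll Q\sum_{\ell,\ell'\asymp N}\#\{c\asymp Q:c\mid\ell^2-\ell'^2\}\lsa NQ^2 .
\]
The terms $\mu<0$ are the conjugates of the terms $\mu>0$. By Lemma \ref{frac}, a given $\mu>0$ contributes
\[
\sideset{}{^*}\sum_{z\bmod\mu}\ \sum_{c'\equiv zc\,(\mu)}W_\mu(c,c')\,\Theta\Big(\frac{c'/c-z}\mu,\frac Dc\Big)\overline{\Theta\Big(\frac{\bar z-c/c'}\mu,\frac D{c'}\Big)},
\]
where $W_\mu(c,c')=V_2(c/Q)\overline{V_2(c'/Q)}\hat\Phi(M\mu/(cc'))$. Poisson summation over the lattice $c'\equiv zc\pmod\mu$ turns this into
\begin{equation}\label{dual}
\frac1\mu\sideset{}{^*}\sum_{z\bmod\mu}\ \sum_{m'\equiv zm\,(\mu)}\ \sum_{\ell,\ell'}V_1\Big(\frac\ell N\Big)\overline{V_1\Big(\frac{\ell'}N\Big)}e\Big(-\frac{\ell^2z+\ell'^2\bar z}\mu\Big)\mathcal I,
\end{equation}
where
\[
\mathcal I=\iint W_\mu(c,c')\,e\Big(\frac{\ell D}c-\frac{\ell'D}{c'}+\frac{\ell^2c'/c+\ell'^2c/c'+m'c-mc'}\mu\Big)dc\,dc' .
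\]

Suppose first that $\mu\ll D^{1/100}B$. The nonlinear part of the phase has gradient $\ll D^{1/100}N^2/(\mu Q)$, which is $o(1/\mu)$ by \eqref{par1}. So only $m=m'=0$ matters. In that term substitute $c'=c\xi$ and integrate by parts in $c$. We find
\[
\mathcal I\ll Q^2\int_{\xi\asymp1}\Big(1+\frac TN\Big|\ell-\frac{\ell'}\xi\Big|\Big)^{-2}d\xi\ll\frac{Q^2}T .
\]
These $\mu$ therefore contribute $\ll D^{1/100}B^2Q^2\ll NQ^2$.

Split the other $\mu$ smoothly into ranges $\mu\asymp U$. Then $\lambda\ll D^{-1/100}T$. Hence $\mathcal I$ is negligible unless $m$ and $m'$ are positive and $\asymp UT/Q$. Apply Lemma \ref{frac} in the opposite direction, writing $(m,m')=(rq,rq')$ and $\mu=aq'-a'q$. By \eqref{recip},
\[
-\frac{\ell^2z+\ell'^2\bar z}\mu\equiv\ell^2t_w-\ell'^2t_{w'}-\frac{\ell^2q'/q+\ell'^2q/q'}\mu\pmod1 .
\]
Move the last term into $\mathcal I$, and substitute $c=Qq\xi/R$ and $c'=Qq'\xi'/R$. The phase becomes
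\[
T\Big(\frac{x^2}\xi+\frac\xi v-\frac{y^2}{\xi'}-\frac{\xi'}v\Big)+\frac\lambda v\Big(x^4\Big(\frac{\xi'}\xi-1\Big)+y^4\Big(\frac\xi{\xi'}-1\Big)\Big).
\]
The first part has the nondegenerate critical point $(x\sqrt v,y\sqrt v)$. The second part is a perturbation of relative size $\lambda/T$. Thus the critical value has the form \eqref{phi}. By stationary phase, the range $\mu\asymp U$ contributes $Q^2(UT)^{-1}\sum_r\Xi(U,r)$ to $\mathcal V$.
\end{proof}

\begin{lem}\label{trivial}
For $U$ as in Lemma \ref{reduce} we have $\Xi(U,r)\lsa UTN\cdot K^2/r^2$.
\end{lem}

\begin{proof}
By periodicity $\Xi=\int_0^p\Xi_{\theta_0}\,d\theta_0$, where in $\Xi_{\theta_0}$ the fraction $w$ is subject to $\theta_w\in[\theta_0,\theta_0+1]$. After separating $q$ and $q'$, this is a bilinear form with bounded coefficients in the points $(\theta_w,x)$ and $(\theta_{w'},y)$. There are $O(UN)$ points on each side. They are separated by $\gg1/T$, because $U,N\ll T$. The mixed Hessian of $T^{-1}\phi(x,y,\theta-\theta')$ has determinant of absolute value $v^{-3}+O(\lambda/T)$. By \eqref{hor} the corresponding integral operator has norm $O(1/T)$. We apply Lemma \ref{sample} on one side, dualize, and apply it on the other. Each application costs a factor $\lsa T$ in the norm. Hence $\Xi_{\theta_0}\lsa T\cdot UN$.
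\end{proof}

In the rest of this section we save a further factor $K^2$, under the assumptions
\begin{equation}\label{hard}
K\ge1,\qquad r\le K^2 .
\end{equation}
Note that $K^2\ll Z/\kappa$. Define
\[
\Delta=\frac TU=\frac{Z^{14/3}}{\kappa^2K^2},\qquad\rho_1=\frac{K^4}\Delta\ll\frac{Z^{-5/3}}\kappa,\qquad\rho_2=Z^{-2/3}.
\]
The following relations are immediate from \eqref{par1}, \eqref{par2} and \eqref{hard}:
\begin{gather}
\lambda=B\Delta\le Z^{22/3}\le T^{1/2}\le N,\qquad R\ge Q/T\ge\kappa Z^{15},\qquad N\ge\kappa Z^{56/3},\label{rel1}\\
\Delta\rho_1,\ \Delta\rho_2,\ B\rho_2\gg1,\qquad1\le\lambda\rho_1\rho_2\ll Z^4,\qquad B\rho_1\ll\kappa Z,\label{rel2}\\
B\rho_1^2\ll\rho_2,\qquad K^4\rho_2^3\ll1,\qquad B\rho_2(K^4\rho_2+1)\ll Z^4.\label{rel3}
\end{gather}

Let $L=\lambda/T$. Denote by $\Lambda=\Lambda(\theta_0,v_0)$ the sum \eqref{Xi}, taken over the fractions with
\[
\theta_w\in[\theta_0,\theta_0+L],\qquad\theta_{w'}\in[\theta_0',\theta_0'+L],\qquad\theta_0'=\theta_0-v_0 .
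\]
Then
\begin{equation}\label{avg}
\Xi=pL^{-2}\,\E\Lambda,\qquad\text{where}\quad\E F=\frac1p\int_0^p\int_{v_0\asymp1}F\,dv_0\,d\theta_0 .
\end{equation}
Sums over $w$ and $w'$ now refer to these windows. Put
\[
\sigma_w=\frac{T(\theta_w-\theta_0)}{v_0^{3/2}},\qquad\sigma'_{w'}=\frac{T(\theta_{w'}-\theta_0')}{v_0^{3/2}},\qquad s=\frac{2T}{\sqrt{v_0}},\qquad\lambda_0=\frac\lambda{v_0}.
\]
Each of the sets $\{\sigma_w\}$ and $\{\sigma'_{w'}\}$ consists of $O(B)$ numbers of size $O(\lambda)$, separated by $\gg\Delta$. Taylor's formula gives
\[
\phi=(s-\sigma_w+\sigma'_{w'})(x-y)+\lambda_0\psi(x,y)+O(\lambda^2/T).
\]
By \eqref{rel1} the error is a function of $x$, $y$, $v_0$ and $(v-v_0)/L$ with bounded derivatives. After separating the variables we may therefore assume that
\begin{equation}\label{model}
\Lambda=\sum_{w,w'}\beta_w\beta'_{w'}\sum_{\ell,\ell'}\alpha_w(\ell)\alpha'_{w'}(\ell')\,e\big(\sigma'_{w'}x+\sigma_wy+\lambda_0\psi(x,y)\big),
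\end{equation}
where $|\beta_w|,|\beta'_{w'}|\le1$, $q,q'\asymp R$, and, for some weights $W_1,W_2$,
\begin{align*}
\alpha_w(\ell)&=W_1(x)\,e\big(\ell^2t_w+(s-\sigma_w)x\big),\\
\alpha'_{w'}(\ell')&=W_2(y)\,e\big(-\ell'^2t_{w'}-(s+\sigma'_{w'})y\big).
\end{align*}
Fix a real weight $\chi$ which equals $1$ on the supports of $W_1$ and $W_2$.

For any $F_w$ which is invariant under simultaneous translation of $w$ by $1$ and of $\theta_0$ by $p$, we have
\begin{equation}\label{unfold}
\E\sum_wF_w=\frac B{R^2}\cdot\frac1L\int_0^L\sum_{\substack{w\bmod1\\q\asymp R}}\int_{v_0\asymp1}F_w\big|_{\theta_0=\theta_w-u}\,dv_0\,du .
\end{equation}
For fixed $u$, the quantity $s-\sigma_w$ does not depend on $w$, and its derivative in $v_0$ has size $\asymp T$.

Let $g_w$ be obtained from the measure $\sum_\ell\alpha_w(\ell)\delta_{x_\ell}$ by restricting its Fourier transform to $[-D^\epsilon\lambda,D^\epsilon\lambda]$. If $F$ has compact support and $F^{(j)}\ll_jD^C\lambda^j$, then up to a negligible error
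\begin{equation}\label{band}
\sum_\ell\alpha_w(\ell)F(x_\ell)=\int g_wF .
\end{equation}
Put $\mathfrak m=\lambda^{-1}\sum_w\|g_w\|_2^2$, and define $\mathfrak m'$ in the same way from the $\alpha'_{w'}$. The points $x_\ell$ are separated by $\gg1/N\ge1/T$. So \eqref{unfold} and \eqref{ls} give
\begin{equation}\label{mass}
\E\mathfrak m\lsa BN,\qquad\E\mathfrak m'\lsa BN .
\end{equation}

Next we describe the neighbours of $w=a/q$. Any other fraction $w_2=a_2/q_2$ has $q_2=q(ht_w-j)$, where $h=aq_2-a_2q\ne0$ and $j$ is an integer coprime to $h$. Consequently $\sigma_w-\sigma_{w_2}$ is the value at $t=t_w$ of
\begin{equation}\label{nbr}
\frac{\Delta}{v_0^{3/2}}\Big(\frac Rq\Big)^2\frac h{ht-j}.
\end{equation}
Divide $[0,1)$ into $P_1=\lceil D^{2\epsilon}\kappa Z^5\rceil$ equal intervals. To the interval with left endpoint $t_*$ attach all coprime pairs $(h,j)$ with
\[
0<|h|\le D^\epsilon B\rho_1,\qquad C_0^{-1}\le ht_*-j\le C_0,
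\]
where $C_0$ is a large constant. For $|t-t_*|\le2/P_1$ let $\mathcal S=\mathcal S(q,t,v_0)$ be the set of the corresponding numbers \eqref{nbr}. It has $\lsa B\rho_1$ elements, all of size $\lsa\lambda\rho_1$. They are at distance $\gg\Delta$ from each other and from $0$.

We write $\mathcal S_w=\mathcal S(q,t_w,v_0)$, using the interval that contains $t_w$. This set contains every nonzero difference $\sigma_w-\sigma_{w_2}$ of absolute value at most $D^{\epsilon/2}\lambda\rho_1$.

Let $\chi_0\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. For such a set $\mathcal S$ define
\begin{multline}\label{Kdef}
\K(x,\tilde x,z)=\chi(x)\chi(\tilde x)\chi^2(z)\,\omega\Big(\frac{x-z}{\rho_1}\Big)\omega\Big(\frac{\tilde x-z}{\rho_1}\Big)\chi_0\Big(\frac{x-\tilde x}{D^\epsilon\rho_1\rho_2}\Big)\\
\times\sum_{\sigma\in\mathcal S}\iint\chi^2(y)\chi^2(\tilde y)\,\omega\Big(\frac{y-\tilde y}{\rho_2}\Big)e\big(\sigma(y-\tilde y)+\lambda_0\psi_2\big)dy\,d\tilde y,
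\end{multline}
where $\psi_2=\psi(x,y)-\psi(z,y)-\psi(\tilde x,\tilde y)+\psi(z,\tilde y)$.

\begin{lem}\label{kernel}
We have
\[
\K(x,\tilde x,z)\lsa\Delta^{-1},\qquad\sum_{\ell,\tilde\ell}\int|\K(x_\ell,x_{\tilde\ell},z)|^2dz\lsa\frac{N^2B\rho_1\rho_2}{\lambda^2}.
\]
As a function of $(t,v_0)$, the kernel $\K$ has frequencies $(\kappa Z^5,Z^4)$.
\end{lem}

\begin{proof}
Put
\begin{equation}\label{airy}
J(\sigma;x,z)=\int\chi^2(y)e\big(\sigma y+\lambda_0(\psi(x,y)-\psi(z,y))\big)dy .
\end{equation}
The derivative of the phase is
\begin{equation}\label{deriv}
\sigma+\lambda_0(x-z)(x^2+xz+z^2+3y^2).
\end{equation}
If $\lambda|x-z|$ is small compared with $|\sigma|$ we use the first derivative test, and otherwise the second derivative test. In both cases $J\ll(1+|\sigma|)^{-1/2}$. The double integral in \eqref{Kdef} equals
\[
\rho_2\int\hat\omega(\rho_2\tau)J(\sigma+\tau;x,z)\overline{J(\sigma+\tau;\tilde x,z)}\,d\tau\lsa|\sigma|^{-1}.
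\]
Summing over $\sigma\in\mathcal S$ proves the first bound.

For the second, note that $\K$ has frequencies $\lambda\le N$ in $x$ and $\tilde x$. By Lemma \ref{sample} the sum is $\lsa N^2\iiint|\K|^2$. Fix $z$ and discard the three cutoffs involving $\rho_1$. Since $\partial_x\partial_y\psi=3x^2+3y^2$, we may apply \eqref{hor} to the phase $\psi(x,y)-\psi(\tilde x,\tilde y)$. Together with \eqref{ls} this gives
\[
\iint|\K|^2dx\,d\tilde x\ll\lambda^{-2}\int_{|\eta|\ll\rho_2}\Big|\sum_{\sigma\in\mathcal S}e(\sigma\eta)\Big|^2d\eta\lsa\lambda^{-2}\rho_2B\rho_1 .
\]

Finally, on the support of the integrand $\psi_2\ll|x-\tilde x|+|\tilde x-z||y-\tilde y|\lsa\rho_1\rho_2$. So the phase in \eqref{Kdef} and its $v_0$-derivatives are $\lsa\lambda\rho_1\rho_2\ll Z^4$. By \eqref{nbr}, each derivative in $t$ costs a further factor $|h|\lsa\kappa Z$.
\end{proof}

Let $\K_w$ be the kernel with $\mathcal S=\mathcal S_w$, and put
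\begin{gather*}
G_w(b,\delta)=\sum_{\ell\ne\tilde\ell}\alpha_w(\ell)\overline{\alpha_w(\tilde\ell)}\,e\big(b(x_\ell-x_{\tilde\ell})\big)\K_w(x_\ell,x_{\tilde\ell},x_\ell-\delta),\\
\mathcal G_w=\int_{|b|\ll\lambda}\int|G_w(b,\delta)|^2d\delta\,db .
\end{gather*}
These quantities do not involve the fractions $w'$.

\begin{lem}\label{local}
We have
\[
|\Lambda|^2\lsa\frac{\lambda\mathfrak m'}{\rho_1}\bigg(B\mathfrak m+\Big(\frac{B\rho_1\lambda}{\rho_2}\,\mathfrak m\sum_w\mathcal Y_w\Big)^{1/2}\bigg),
\]
where
\[
\mathcal Y_w=\frac{NB\rho_1}\Delta+B\big(\rho_1\rho_2(\rho_1\rho_2+\Delta^{-1})\,\mathcal G_w\big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $E(\delta)=\sum_{w'}e(\sigma'_{w'}\delta)$. In \eqref{model}, replace the sum over $\ell'$ by an integral as in \eqref{band}, and apply Cauchy's inequality in $(w',y)$. Then apply \eqref{loc} in $x$ with $\rho=\rho_1$. We obtain $|\Lambda|^2\ll\lambda\mathfrak m'\rho_1^{-1}\mathcal Z$, where
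\[
\mathcal Z=\sum_{w,w_2}\beta_w\overline{\beta_{w_2}}\sum_{\ell,\ell_2}\alpha_w(\ell)\overline{\alpha_{w_2}(\ell_2)}\,\omega\Big(\frac{x-z}{\rho_1}\Big)E(x-z)J(\sigma_w-\sigma_{w_2};x,z).
\]
Here $x$ is the point attached to $(w,\ell)$, and $z$ is the point attached to $(w_2,\ell_2)$.

If $w=w_2$, the kernel is $\ll B(1+\lambda|x-z|)^{-2}$ by \eqref{deriv}. We use \eqref{band} in both variables and then Schur's test. These terms contribute $O(B\mathfrak m)$.

If $w\ne w_2$, then by \eqref{deriv} only the pairs with $\sigma_w-\sigma_{w_2}\in\mathcal S_w$ matter. Each $w_2$ occurs in $\lsa B\rho_1$ such pairs. Put
\[
F_{w,\sigma}(z)=\chi(z)\sum_\ell\alpha_w(\ell)\,\omega\Big(\frac{x_\ell-z}{\rho_1}\Big)E(x_\ell-z)J(\sigma;x_\ell,z).
\]
By \eqref{band} and Cauchy's inequality, these terms contribute
\[
\lsa\Big(B\rho_1\lambda\mathfrak m\sum_w\sum_{\sigma\in\mathcal S_w}\|F_{w,\sigma}\|_2^2\Big)^{1/2}.
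\]
Now apply \eqref{loc} with $\rho=\rho_2$ to the variable $y$ in \eqref{airy}. This gives $\sum_\sigma\|F_{w,\sigma}\|_2^2\ll\rho_2^{-1}|Y_w|$, where
\[
Y_w=\sum_{\ell,\tilde\ell}\alpha_w(\ell)\overline{\alpha_w(\tilde\ell)}\int E(x_\ell-z)\overline{E(x_{\tilde\ell}-z)}\,\K_w(x_\ell,x_{\tilde\ell},z)\,dz .
\]
The cutoff $\chi_0$ has been inserted here at negligible cost. Indeed $\lambda\rho_1\rho_2\ge1$ and
\[
(\partial_y+\partial_{\tilde y})\psi_2=(x-\tilde x)(x^2+x\tilde x+\tilde x^2+3y^2)+3(\tilde x-z)(y^2-\tilde y^2),
\]
where the last term is $O(\rho_1\rho_2)$. So we may integrate by parts with $y-\tilde y$ fixed.

It remains to show that $Y_w\lsa\mathcal Y_w$. By Lemma \ref{kernel} and \eqref{ls}, the terms $\ell=\tilde\ell$ contribute
\[
\lsa\frac N\Delta\int_{|\delta|\ll\rho_1}|E(\delta)|^2d\delta\ll\frac{NB\rho_1}\Delta .
\]
The other terms equal $\sum\mathcal M(\sigma'-\sigma'',\sigma'')$, where $\sigma'$ and $\sigma''$ run over the set $\{\sigma'_{w'}\}$ and
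\[
\mathcal M(a,b)=\int G_w(b,\delta)e(a\delta)\,d\delta .
\]
In the variable $z$ the kernel $\K_w$ has frequency $\lambda\rho_2+\rho_1^{-1}\ll\lambda\rho_2$. So $\mathcal M(a,b)$ is negligible unless $a\lsa\lambda\rho_2$. This leaves $\lsa B^2\rho_2$ pairs $(\sigma',\sigma'')$. The function $\mathcal M$ has frequencies $(\rho_1,\rho_1\rho_2)$, and a square of side $\Delta$ contains $O(1)$ of the points $(\sigma'-\sigma'',\sigma'')$. Lemma \ref{sample} and Plancherel's formula give
\[
\sum_{\sigma',\sigma''}|\mathcal M(\sigma'-\sigma'',\sigma'')|^2\lsa\rho_1(\rho_1\rho_2+\Delta^{-1})\,\mathcal G_w .
\]
Cauchy's inequality completes the proof.
\end{proof}

The arithmetic of the coefficients $\alpha_w$ enters in the next lemma.

\begin{lem}\label{variance}
We have
\[
\E\sum_w\mathcal G_w\lsa\frac{BN^2\rho_1}\Delta\big(\rho_2+BZ^{-4}\big).
\]
\end{lem}

\begin{proof}
By \eqref{unfold} and $\lambda=B\Delta$, it suffices to prove for fixed $u$ and $b$ that
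\begin{equation}\label{goal}
\sum_{\substack{w\bmod1\\q\asymp R}}\iint|G_w(b,\delta)|^2d\delta\,dv_0\lsa R^2N^2\Big(\frac{B\rho_1\rho_2}{\lambda^2}+\frac{\rho_1}{\Delta^2Z^4}\Big).
\end{equation}
Fix $q$. Restrict $t_w$ to one of the $P_1$ intervals, and restrict $v_0$ to an interval of length $1/P_2$, where $P_2=D^\epsilon Z^4$.

The pair $(t_w,v_0)$ occurs in $G_w$ both through $\alpha_w$ and through $\K_w$. Regard the second occurrence as an independent pair of variables. By Lemmas \ref{kernel} and \ref{sample}, $|G_w|^2$ is $\lsa$ its mean as this pair runs over a fixed box with sides $\asymp1/P_1$ and $\asymp1/P_2$. We may therefore replace $\K_w$ by a kernel $\K$ that does not depend on $w$ or $v_0$ and still satisfies Lemma \ref{kernel}.

Now $t_w=d/q$, where $d$ lies in an interval of length $q/P_1\ge1$. Also $s-\sigma_w$ runs over an interval of length $O(T/P_2)$. We majorize both intervals by means of $\Phi$, drop the condition $(d,q)=1$, and open the square. The contribution of our box is
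\[
\ll\frac q{P_1P_2}\sum\int\big|\K(x_{\ell_1},x_{\ell_2},x_{\ell_1}-\delta)\K(x_{\ell_3},x_{\ell_4},x_{\ell_3}-\delta)\big|\,d\delta .
\]
To describe the range of summation, put $\xi_i=(\ell_i/N)^{1/2}$, $n=\ell_1^2-\ell_2^2$ and $n'=\ell_3^2-\ell_4^2$. The sum is over $\ell_i\asymp N$ with $nn'\ne0$ and
\begin{gather}
\xi_1-\xi_2,\ \xi_3-\xi_4\lsa\kappa^{-1}Z^{-7/3},\qquad\xi_1-\xi_2-\xi_3+\xi_4\ll P_2/T,\label{c1}\\
n-n'\equiv m\pmod q\quad\text{for some }|m|\le P_1.\label{c2}
\end{gather}
We sum over the $O(P_1P_2)$ boxes and over $q$. By the second bound of Lemma \ref{kernel}, the terms $(\ell_1,\ell_2)=(\ell_3,\ell_4)$ give the first term in \eqref{goal}. For any other quadruple the integral is $\lsa\rho_1\Delta^{-2}$. So it is enough to show that, on average over $q\asymp R$, there are $\lsa N^2Z^{-4}$ other quadruples.

Suppose first that $|n-n'|>P_1$. By the divisor bound, \eqref{c2} holds for $\lsa P_1$ values of $q$. By Lemma \ref{count}, the number of solutions of \eqref{c1} is
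\[
\lsa N^2\big(1+B\kappa^{-1}Z^{5/3}\big)\ll\kappa Z^{13/3}N^2 .
\]
By \eqref{rel1}, the average number is thus $\lsa\kappa Z^{13/3}N^2P_1/R\lsa\kappa Z^{-17/3}N^2$.

Suppose next that $|n-n'|\le P_1$. Put $\eta=\xi_1-\xi_2$ and $\xi=\xi_1+\xi_2$, and define $\eta',\xi'$ from $\ell_3,\ell_4$ in the same way. Then $2n/(N^2\eta)=\xi^3+\xi\eta^2$. By \eqref{c1},
\[
\frac n\eta-\frac{n'}{\eta'}\ll\frac{P_1+BP_2}{|\eta|}.
\]
Hence both $\xi-\xi'$ and $\eta-\eta'$ are $\ll(P_1+BP_2)/(N|\ell_1-\ell_2|)$. Since $(\ell_1,\ell_2)\ne(\ell_3,\ell_4)$, one of these differences is $\gg1/N$. It follows that
\[
\ell_1-\ell_2\ll P_1+BP_2\lsa\kappa^2Z^{20/3}.
\]
Given $(\ell_1,\ell_2)$, there are $O(P_1)$ values of $n'\ne0$, and so $\lsa P_1$ pairs $(\ell_3,\ell_4)$. By \eqref{rel1}, the number of quadruples is $\lsa N\kappa^3Z^{35/3}\le\kappa^2Z^{-7}N^2$.

Since $\kappa\le Z$, both counts are $\lsa N^2Z^{-4}$.
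\end{proof}

\begin{lem}\label{gain}
Under \eqref{hard} we have $\Xi(U,r)\lsa UTN/r^2$.
\end{lem}

\begin{proof}
A window contains $O(B)$ fractions. So Cauchy's inequality, Lemma \ref{variance} and \eqref{rel3} give
\[
\E\sum_w\mathcal Y_w\lsa\frac{B^2N\rho_1}\Delta\Big(1+\rho_2(K^4\rho_2+1)(\rho_2+BZ^{-4})\Big)^{1/2}\ll\frac{B^2N\rho_1}\Delta .
\]
We insert this and \eqref{mass} into Lemma \ref{local}, using Cauchy's inequality twice more. We find
\[
(\E|\Lambda|)^2\lsa\frac{\lambda BN}{\rho_1}\cdot B^2N\bigg(1+\Big(\frac{B\rho_1^2}{\rho_2}\Big)^{1/2}\bigg)\ll\frac{(\lambda BN)^2}{K^4}.
\]
Since $\lambda/L=T$ and $B/L=U$, formula \eqref{avg} gives $\Xi\lsa p\,UTN/K^2=UTN/r^2$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{pgt}}

As noted after Lemma \ref{classical}, we may assume that $Q_0\le Q\le ZQ_0$. For each $U$ in Lemma \ref{reduce}, Lemmas \ref{trivial} and \ref{gain} give
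\[
\sum_{r\ge1}\frac{|\Xi(U,r)|}{UTN}\lsa\sum_{r\le K^2}\frac1{r^2}+\sum_{r>K^2}\frac{K^2}{r^2}\ll1 .
\]
Hence $\A(N,H)\lsa Q_0^{1/2}=H^{1/4}T^{1/2}(H/T)^{3/44}$. This proves Theorem \ref{main}.

We turn to Theorem \ref{pgt}. Put
\[
D=X^{1/2},\qquad\beta=\frac{19}{59-10\sigma_0},\qquad H_0=D^{(3-2\sigma_0)\beta}.
\]
Then $\beta\ge3/8$, $D^{95/201}\le H_0\le D^{1/2}$ and $D^{19/44}H_0^{-5/44}=D^\beta$. Note that $95/201>17/36$. We must show that $\Psi_\Gamma(X)-X\lsa D^{1+\beta}$.

Fix a nonnegative $k\in C_c^\infty(1/2,1)$ of integral $1$, and set
\[
\mathcal E(H)=\int\big(\Psi_\Gamma(X+DHu)-X-DHu\big)k(u)\,du .
\]
Soundararajan and Young \cite[Theorem 3.1]{SY} deduced from \eqref{LSspec} that $\mathcal E(H)\ll X^{7/8+\epsilon}(DH)^{-1/4}$ for $X^\epsilon\le H\le D/\log X$. In particular
\begin{equation}\label{long}
\mathcal E(D^{1/2})\lsa D^{11/8}.
\end{equation}

At the scale $H_0$ we argue as in \cite{AR,Ka}. The zero-free half-plane implies that $\LL_{n^2-4}(s)\ll(n|s|)^\epsilon$ for $\Re s=\sigma_0+\epsilon$; see \cite[Lemma 1]{By}. Let $I$ be an interval of integers $n\asymp D$ of length $O(H_0)$. By \eqref{lammean}, \eqref{afe} and \eqref{one} with $Y=D^{2\beta}$,
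\[
\sum_{n\in I}\big(\LL_{n^2-4}(1)-1\big)\lsa Y^{1/2}+H_0Y^{\sigma_0-1}\ll D^\beta .
\]
Partial summation in \eqref{KB} then gives
\begin{equation}\label{short}
\Psi_\Gamma(X)-X-\mathcal E(H)\lsa D^{1+\beta}\qquad\text{for }H\asymp H_0 .
\end{equation}
In view of \eqref{long} and \eqref{short}, it remains to prove that
\begin{equation}\label{step}
\mathcal E(H)-\mathcal E(2H)\lsa D^{1+\beta}\qquad\text{for }H_0\ll H\le D^{1/2}.
\end{equation}

Let $g(v)=\int_v^\infty k-\int_{v/2}^\infty k$, which is supported in $[1/2,2]$. Define a weight $W$ by
\[
W\Big(\frac{n-D}H\Big)=\frac{2\sqrt{n^2-4}}D\,g\Big(\frac{\mathcal N(n)-X}{DH}\Big).
\]
Since $\mathcal N'(n)=2\sqrt{n^2-4}+O(1/n)$, formula \eqref{KB} gives
\begin{equation}\label{diff}
\frac{\mathcal E(H)-\mathcal E(2H)}D=\sum_n\LL_{n^2-4}(1)W\Big(\frac{n-D}H\Big)-H\hat W(0)+O(1).
\end{equation}
Apply \eqref{afe} with $\sigma=1/2$ and $Y=D^{5/4}$. By the convexity bound, the contour integrals contribute $\lsa HD^{1/2}Y^{-1/2}\le D^{3/8}$. In the series we insert \eqref{lam} and apply Poisson summation in $n$. The series then contributes
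\[
H\sum_{c\ge1}\frac{\Omega(c)}{c^2}\sum_{\ell\in\Z}S(\ell^2,1;c)e\Big(\frac{\ell D}c\Big)\hat W\Big(-\frac{\ell H}c\Big),\qquad\Omega(c)=\sum_{m\ge1}\frac{e^{-m^2c/Y}}{m^2}.
\]
By \eqref{one}, the term $\ell=0$ is $H\hat W(0)+O(1)$. The terms $\ell<0$ are the conjugates of the terms $\ell>0$.

Split the latter smoothly into dyadic ranges $\ell\asymp N$ and $c\asymp NH_1$. Only those with $H_1\ge HD^{-\epsilon}$ and $NH_1\le D^{5/4+\epsilon}$ matter. Each has the form $(H/H_1)\A(N,H_1)$, with a weight whose derivatives are uniformly bounded. There are three cases.

If $H_1\le D^{1/2}$, Theorem \ref{main} bounds the range by $\lsa D^{19/44}H_0^{-5/44}=D^\beta$.

If $D^{1/2}\le H_1\le D^{3/4}$, the two estimates of Lemma \ref{classical} together give $\lsa D^{1/2}H_1^{-1/4}\le D^{3/8}$.

If $H_1\ge D^{3/4}$, the first estimate of Lemma \ref{classical} gives $\lsa(H/H_1)D^{5/8}\le D^{3/8}$.

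Thus \eqref{diff} is $\lsa D^\beta$. This proves \eqref{step}, and with it Theorem \ref{pgt}. For $\sigma_0=7/8$ we have $\beta=76/201$ and $(1+\beta)/2=277/402$, which is \eqref{new}.

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{Sums of Kloosterman sums in the prime geodesic theorem}, arXiv:1803.04206.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 449--472.

\bibitem{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI 212 (1994), 56--70.

\bibitem{Cai} Y. Cai, \emph{Prime geodesic theorem}, J. Th\'eor. Nombres Bordeaux 14 (2002), 59--72.

\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) 151 (2000), 1175--1216.

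\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{The non-vanishing of Rankin--Selberg zeta-functions at special points}, Contemp. Math. 53, Amer. Math. Soc., 1986.

\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. (2) 140 (1994), 161--181.

\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat. 11 (1973), 1--11.

\bibitem{Iw} H. Iwaniec, \emph{Prime geodesic theorem}, J. Reine Angew. Math. 349 (1984), 136--159.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{IL} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. 143 (2007), 541--565.

\bibitem{Ka} I. Kaneko, \emph{The prime geodesic theorem for the modular orbifold}, arXiv:2402.12133, version of 2026.

\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.

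\bibitem{Luo} W. Luo, \emph{The spectral mean value for linear forms in twisted coefficients of cusp forms}, Acta Arith. 70 (1995), 377--391.

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $PSL_2(\Z)\backslash\mathbf H^2$}, Publ. Math. IH\'ES 81 (1995), 207--237.

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. 591 (2006), 1--20.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. 676 (2013), 105--120.

\end{thebibliography}
\end{document}
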